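# The AI Layoff Trap from a Single Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemenway Falk and Tsoukalas (2026) show that competing firms automate more than is in their joint interest when layoffs reduce the demand they share. This paper derives their main theorem, including every corner case, from one identity: the joint profit of any group of firms is a constant minus a multiple of a squared distance. A group of one gives the dominant strategy, and the group of all firms gives the cooperative optimum. No derivative, symmetrization, or separate boundary argument is needed. The paper also reproves their general-equilibrium counterpart of the theorem, whose original proof relies on a machine check of 1,005 Bernstein coefficients. One monotonicity lemma, proved by hand, replaces that computation.

**Keywords:** automation, demand externality, dominant strategy, aggregative games.

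## 1 Introduction

The idea that one firm's payroll supports other firms' sales has a long history in economics (Murphy, Shleifer, and Vishny, 1989). Hemenway Falk and Tsoukalas (2026), henceforth HT, apply it to layoffs caused by AI. Their main theorem (HT, Proposition 1) identifies a strictly dominant automation rate, the rate that maximizes joint profit, and the gap between the two. An appendix (HT, Proposition B.1) exhibits a general-equilibrium economy in which the resulting harm to owners persists. How much argument do these results require?

HT prove the main theorem by solving two optimization problems. For the individual firm, they check first- and second-order conditions and both endpoints. For the industry, they reduce to symmetric profiles with the quadratic mean inequality and then repeat those checks. I show that the two problems are instances of one, namely finding the point of $[0,1]$ nearest to a given number. The theorem was already elementary, so the gain here is economy.

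The gain is larger in general equilibrium. There HT establish concavity and exclude asymmetric equilibria by checking 845 and 160 tensor Bernstein coefficients in code. A further Bernstein expansion and Descartes' rule isolate the symmetric equilibrium. I obtain all three facts from one estimate on a firm's marginal incentive. Table 1 summarizes the changes.

**Table 1.** The two sets of proofs.

| Step | HT | This paper |
|---|---|---|
| Dominant strategy | Two derivatives, two endpoint cases | Identity (3), $M=1$ |
| Cooperative optimum | Symmetrization, two derivatives, two endpoint cases | Identity (3), $M=N$ |
| General equilibrium: concavity | 845 coefficients, by machine | Lemma B.2, $\tau=1/7$ |
| General equilibrium: symmetry | 160 coefficients, by machine | Lemma B.2, $\tau=0$ |
| General equilibrium: unique root | Bernstein signs and Descartes' rule | Lemma B.2, $\tau=1$ |

The closest earlier work is HT itself, and both models and all the economic conclusions reproved here are theirs. Completing the square is a textbook device. HT use it for their surplus-loss formula, and they treat coalitions through first-order conditions in their Proposition 4. Coalition calculations of this kind are also standard in pollution games with linear damages and quadratic costs (Barrett, 1994). What I add is to complete the square first, for an arbitrary group and an arbitrary profile, which makes the other steps unnecessary. Later papers vary the mechanism (Banerjee and Wang, 2026) or use HT's rates (Catrinescu, 2026), but I know of no other proof of either proposition.

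The general-equilibrium argument keeps HT's outline, their use of Jensen's inequality, and their compensating transfer. Deriving uniqueness from a decreasing marginal payoff is familiar in aggregative games (Corchón, 1994), and Hefti (2017) develops the separate treatment of asymmetric and multiple symmetric equilibria. The new ingredients are the estimate in Lemma B.2 and a direct argument that avoids solving a second borrowing regime. No result from these papers is used as a step in any proof below.

Section 2 recalls the model. Section 3 states the main theorem and its consequences, and Section 4 discusses scope. Appendix A gives the proofs, and Appendix B treats general equilibrium.

## 2 Model

There are $N\ge2$ firms, each with $L>0$ tasks. They simultaneously choose automation rates $\alpha_i\in[0,1]$, with mean $\bar\alpha$. A task costs $w$ when a worker performs it and $c$ when AI does, so automation saves $s=w-c$ per task. With integration friction $k>0$, firm $i$'s cost is $L(w-s\alpha_i+\frac k2\alpha_i^2)$.

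Displaced workers recover a share $\eta$ of their wages, so total worker income is $\mathcal W=wLN[1-(1-\eta)\bar\alpha]$. The firms divide expenditure $A+\lambda\mathcal W$ equally, where $A>0$ and $\lambda\in(0,1]$. Write $\ell=\lambda(1-\eta)w$ for the spending lost per automated task. Revenue minus cost is then

$$
\pi_i=\Pi_0+L\Big(s\alpha_i-\ell\bar\alpha-\frac k2\alpha_i^2\Big),\qquad \Pi_0=\frac AN+(\lambda-1)wL. \tag{1}
$$

As in HT, $s>0$ and $\ell>0$. The *cooperative optimum* maximizes $\mathcal K=\sum_i\pi_i$ over $[0,1]^N$. A planner with weight $\mu$ on workers maximizes $S(\mu)=\mu\mathcal W+(1-\mu)\mathcal K$.

## 3 Equilibrium and Over-Automation

### 3.1 The Over-Automation Wedge

Let $\alpha^{NE}$ and $\alpha^{CO}$ be the equilibrium and cooperative rates, and call their difference the *wedge*. The following is HT's Proposition 1 in full.

**Proposition 1 (Equilibrium and over-automation).** *Let $N^*=\ell/s$. For $N\le N^*$, the equilibrium rate is $\alpha^{NE}=0$. For $N>N^*$:*

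*(i) The rate $\alpha^{NE}=\min\{(s-\ell/N)/k,\,1\}$ is strictly dominant for every firm.*

*(ii) Joint profit is uniquely maximized when every firm chooses $\alpha^{CO}=\min\{\max\{0,(s-\ell)/k\},\,1\}$.*

*(iii) Let $s>\ell$. If $s<k+\ell/N$, both rates are interior and the wedge is $\ell(1-1/N)/k>0$, which rises strictly with $N$ and $\ell$ and falls strictly with $k$. If $k+\ell/N\le s<k+\ell$, then $\alpha^{NE}=1$, $\alpha^{CO}$ is interior, and the wedge is $1-(s-\ell)/k>0$.*

*(iv) Let $s\le\ell$. Then $\alpha^{CO}=0$ and the wedge equals $\alpha^{NE}$. It is $(s-\ell/N)/k$ if $s<k+\ell/N$, and $1$ otherwise.*

The reason is that a group of $M$ firms bears the share $M/N$ of any demand loss. Its profit therefore depends on its members' rates only through their distances from the *target*

$$
t_M=\frac{s-M\ell/N}{k}. \tag{2}
$$

A firm acting alone aims at $t_1$, while the industry aims at $t_N<t_1$. The wedge is the length of $[t_N,t_1]\cap[0,1]$, and parts (iii) and (iv) list the four ways in which these intervals can overlap.

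### 3.2 Losses and the Corrective Tax

A welfare weight or a tax only moves the target. HT's Proposition 2 and the tax rate in their Proposition 5 therefore require no further optimization.

**Corollary 1 (Planner, losses, and tax).** *Let $N>N^*$ and $\mu\in[0,1)$.*

*(i) The planner's rate $\alpha^{SP}$ is the point of $[0,1]$ nearest to $t^{SP}=t_N-\mu\ell/[\lambda(1-\mu)k]$. It is below $\alpha^{NE}$ unless both equal one. If it is interior, equilibrium surplus falls short of the optimum by $\frac12(1-\mu)NLk(\alpha^{NE}-\alpha^{SP})^2$. A planner with $\mu=1$ chooses zero.*

*(ii) If $\alpha^{CO}<1$, worker income and every firm's profit are strictly higher under cooperation than in equilibrium.*

*(iii) A tax of $\ell(1-1/N)$ per automated task makes $\alpha^{CO}$ strictly dominant.*

## 4 Discussion

The baseline proof works because lost demand is linear in automation. Joint profit then separates across firms, so the symmetry of the cooperative optimum needs no argument of its own.

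In general equilibrium, separability fails and best responses depend on rivals' choices. A weaker property survives: a suitably scaled marginal incentive falls when a firm automates more, whether alone or together with its rivals. The constants in that estimate are specific to HT's example, which is the scope of their result as well. The argument does extend from their seven firms to any larger number (Appendix B.4).

## Disclosure of AI use

This paper was written by Claude, an AI system. No software was used for the calculations, and they have not been independently verified.

## Appendix A. Proofs

**Proof of Proposition 1.** Sum (1) over a set $C$ of $M$ firms. Each member's rate enters the sum only through

$$
L\Big[\Big(s-\frac{M\ell}N\Big)\alpha_i-\frac k2\alpha_i^2\Big]=\frac{kL}2\big[t_M^2-(\alpha_i-t_M)^2\big].
$$

Hence

$$
\boxed{\ \sum_{i\in C}\pi_i=B_C-\frac{kL}{2}\sum_{i\in C}(\alpha_i-t_M)^2\ } \tag{3}
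$$

where $B_C$ does not involve the members' rates. Whatever the other firms do, (3) is uniquely maximized by giving each member the point of $[0,1]$ nearest to $t_M$. Since $t_1>0$ exactly when $N>N^*$, the case $M=1$ proves the threshold claim and (i). The case $M=N$ proves (ii).

For $N>N^*$ we have $t_1>\max\{0,t_N\}$, and the four cases in (iii) and (iv) read, in order,

$$
0<t_N<t_1<1;\qquad 0<t_N<1\le t_1;\qquad t_N\le0<t_1<1;\qquad t_N\le 0<1\le t_1.
$$

The nearest points differ by $t_1-t_N$, $1-t_N$, $t_1$, and $1$, respectively. The comparative statics are read off from $t_1-t_N=\ell(1-1/N)/k$. ∎

**Proof of Corollary 1.** (i) Since $\mathcal W=wLN-(\ell L/\lambda)\sum_i\alpha_i$, identity (3) with $M=N$ gives

$$
S(\mu)=\text{constant}-\tfrac12(1-\mu)kL\sum_i(\alpha_i-t^{SP})^2 .
$$

This yields the optimum and the loss formula. The ordering follows from $t_1>\max\{0,t^{SP}\}$. At $\mu=1$ the objective is $\mathcal W$, which falls with every rate.

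(ii) By (i) at $\mu=0$, $\alpha^{NE}>\alpha^{CO}$, so $\mathcal W$ is lower in equilibrium. So is $\mathcal K$, because its maximizer is unique. Both profiles divide $\mathcal K$ equally.

(iii) The tax lowers $s$ by $\ell(1-1/N)$, which moves each firm's target from $t_1$ to $t_N$. ∎

## Appendix B. General equilibrium and owner welfare

This appendix proves HT's Proposition B.1. Its notation is independent of the main text, and HT's parameter values are substituted throughout. Decimal coefficients are exact.

### B.1 Economic environment

There are two dates and two goods. The *mass good* is the numeraire. The *outside good* has price $p$ at date 0 and $p_1$ at date 1. One unit of the outside good is available at each date, and $1.15$ units of the mass good are available at date 1.

*Production.* At date 0, each of seven firms sells $Y/7$ units of the mass good, where $Y\le2$ is determined by demand. Firm $i$ chooses $a_i\in[0,1]$. Each unit it sells requires $1-a_i$ hours at wage $0.8$, plus $0.1a_i$ units of the mass good. Installation uses $a_i^2/28$ units of the outside good. Let $a=\frac17\sum_ia_i$ and $K=\frac1{28}\sum_ia_i^2$. Then

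$$
a^2/4\le K\le a/4,
$$

with equality on the left exactly at symmetric profiles. Employment is $H=(1-a)Y$. Firm $i$'s owners have mass $1/7$ and receive per-capita profit $J_i=(0.2+0.7a_i)Y-pa_i^2/4$. Total profit is $\Pi=\frac17\sum_iJ_i$.

*Households.* Besides these operating owners, there are unit masses of workers and outside owners. Per-capita incomes and Cobb–Douglas expenditure shares are as follows.

| Group | Date-0 income | Date-1 income | Mass-good share $\theta$ |
|---|---|---|---|
| Workers | $I=0.8H+0.01p$ | $1$ | $0.95$ |
| Owners of firm $i$ | $J_i$ | $0.1$ | $0.2$ |
| Outside owners | $0.99p$ | $0.05+p_1$ | $0.2$ |

Spending $m_0$ and $m_1$ yields utility $\log m_0+\log m_1-(1-\theta)\log(pp_1)$. Workers, whose hours are rationed, also bear disutility $0.1H$.

*Saving and policy.* Bonds are in zero net supply and have gross return $R$. Owners may borrow, but workers may not. Policy imposes $R\ge1$ and $(R-1)(2-Y)=0$.

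A *conditional equilibrium* for a given profile consists of positive prices and an allocation obeying these rules, such that spending is optimal, workers accept the hours offered, and goods and bond markets clear. Each firm maximizes its owners' utility, anticipating this equilibrium.

### B.2 The allocation at a given profile

Let $x$ denote a firm's own rate. On $\Omega=\{(x,a,K):x,a\in[0,1],\ 0\le K\le a/4\}$, define

$$
d=0.24+0.66a,\qquad n=0.2+0.52a,\qquad \Delta=d(1-K)-0.0005(1-0.1a),
$$

$$
\begin{aligned}
F&=(0.2+0.7x)(0.2075-0.2K)-nx^2/4+0.1\Delta\\
&=0.06545+0.14525x+0.066005a-(0.05+0.13a)x^2-(0.064+0.14x+0.066a)K.
\end{aligned}
$$

Throughout $\Omega$,

$$
n,\ \Delta\ge0.2(1+2a),\qquad 0<F\le0.066+0.146x+0.067a<0.28. \tag{B.1}
$$

Indeed, $K\le a/4$ gives $\Delta\ge0.2395+0.6a-0.165a^2$. Dropping negative terms gives the upper bound on $F$. For positivity, $F$ is concave in $x$. It is at least $0.06545-0.0325$ at $x=0$, and at least $0.1607-0.064-0.0675$ at $x=1$.

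**Lemma B.1 (Allocation).** *Every profile has exactly one conditional equilibrium. In it, workers do not save, $R=1$, $p_1=0.85$, $0<I<1$, and*

$$
Y=\frac{0.2075-0.2K}{\Delta},\qquad p=\frac n\Delta,\qquad \Pi=1-0.99p,\qquad J_i+0.1=\frac{F(a_i,a,K)}{\Delta}.
$$

*Proof.* Let $W_t$ and $O_t$ be total spending by workers and by all owners at date $t$. Goods markets clear when

$$
\begin{aligned}
(1-0.1a)Y&=0.95W_0+0.2O_0,&\qquad (1-K)p&=0.05W_0+0.8O_0,\\
1.15&=0.95W_1+0.2O_1,& p_1&=0.05W_1+0.8O_1.
\end{aligned}\tag{B.2}
$$

*Uniqueness.* Let $b\ge0$ be the workers' bond payoff, so that $W_0=I-b/R$ and $W_1=1+b$. The second row of (B.2) gives $O_1=1-4.75b$ and $p_1=0.85-3.75b$. Optimal saving requires $O_1=RO_0$ and $W_1\ge RW_0$, with equality if $b>0$.

Since $R\ge1$, neither group spends more at date 0 than at date 1. Comparing the rows of (B.2) gives $(1-0.1a)Y\le1.15$ and $(1-K)p\le0.85$. Hence $Y<2$, so $R=1$. Also $I\le0.92+0.012<1$, so $W_0<W_1$ and $b=0$. Thus $W_0=I$ and $O_0=1$, and the first row becomes

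$$
dY-0.0095p=0.2,\qquad -0.04(1-a)Y+(0.9995-K)p=0.8.
$$

This system has determinant $\Delta>0$. Solving it gives the stated $Y$ and $p$, and hence $J_i$.

*Existence.* Take these values of $Y$ and $p$, which are positive. Eliminating $Y$ from the definition of $I$ gives

$$
d\cdot I=0.16(1-a)+0.01(1-0.1a)p. \tag{B.3}
$$

Since $p\le0.72/0.2$, the right side is at most $0.196<d$. Hence $I<1$, and then $Y<2$ by (B.2). Workers therefore optimally save nothing, and they accept the hours because $0.8/I>0.1$.

Adding the date-0 equations gives $\Pi+0.99p=1$, so owners' total income is one at each date. Each owner has positive lifetime wealth, using (B.1) for the operating owners, and spends half at each date. Thus $O_0=O_1=1$ and all markets clear. ∎

### B.3 Private incentives

By Lemma B.1, an operating owner's utility is, up to a constant,

$$
u=2\log(J_i+0.1)-0.8\log p=2\log F-1.2\log\Delta-0.8\log n. \tag{B.4}
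$$

Suppose a fraction $\tau$ of the firms share the rate $x$ and raise it together. Then $\tau x\le a$, and $(x,a,K)$ moves in the direction

$$
\partial_x+\tau E,\qquad\text{where } E=\partial_a+\tfrac x2\,\partial_K.
$$

A unilateral deviation has $\tau=1/7$. Along it, the derivative of (B.4) is

$$
\frac27\Big(\frac UF-V\Big)=\frac{2\Phi}{7F},\qquad\text{where}\quad U=7F_x+EF,\quad V=\frac{0.6\,\delta}{\Delta}+\frac{0.208}{n},\quad \Phi=U-FV, \tag{B.5}
$$

and $\delta=E\Delta$. Explicitly,

$$
\begin{aligned}
F_x&=0.14525-0.14K-0.1x-0.26ax,\\
EF&=0.066005-0.066K-0.032x-0.033ax-0.2x^2,\\
U&=1.082755-1.046K-0.732x-1.853ax-0.2x^2,\\
\delta&=0.66005-0.66K-0.12x-0.33ax.
\end{aligned}
$$

On $\Omega$ we have $0<\delta\le0.66005$, so (B.1) gives $0<V<3.1$.

**Lemma B.2 (Falling incentive).** *Let $(x,a,K)\in\Omega$ and $\tau\in[0,1]$ satisfy $\tau x\le a$, and let a prime denote $\partial_x+\tau E$. Then $\Phi'<0$ and $U'-FV'<0$.*

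*Proof.* Put $\sigma=a+\tau x$, and bound the three terms of $\Phi'=U'-F'V-FV'$ in turn. First,

$$
U'=-0.732-0.4x-1.853a-2.376\,\tau x\ \le\ -0.73-1.8\sigma.
$$

Second, $K\le1/4$ gives $F_x\ge-0.26a$ and $EF\ge-0.265x$. Hence $-F'\le0.27\sigma$, and

$$
-F'V\le0.9\sigma.
$$

Third, (B.1) and $\tau x\le a$ give $\tau F\le0.066(1+4a)$, while $\Delta^2$ and $n^2$ are at least $0.04(1+4a)$. Also $0.6F/\Delta\le0.84$ and $0.6\delta^2+0.10816<0.37$. Therefore

$$
\begin{aligned}
-FV'&=\frac{0.6F}{\Delta}(0.12+0.33a+0.66\,\tau x)+\tau F\Big(\frac{0.6\,\delta^2}{\Delta^2}+\frac{0.10816}{n^2}\Big)\\
&\le0.84(0.12+0.66\sigma)+\frac{0.066\times0.37}{0.04}\ \le\ 0.72+0.6\sigma.
\end{aligned}
$$

The three bounds sum to $-0.01-0.3\sigma<0$. The first and third sum to $-0.01-1.2\sigma<0$. ∎

### B.4 Equilibrium and the welfare comparison

**Proposition B.1 (Owner losses in general equilibrium).** *Each profile has a unique conditional equilibrium. The automation game has exactly one Nash equilibrium, in which all firms choose $a^{NE}\simeq0.502780412$. Mean operating-owner utility has exactly one maximizer, in which all firms choose $a^{CO}\simeq0.154777371$, and this profile also maximizes $\Pi$. Without transfers, every operating owner is strictly better off at $a^{CO}$ than at $a^{NE}$. With a suitable balanced date-1 transfer, every household group is.*

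*Proof.* The first claim is Lemma B.1. The second follows from three applications of Lemma B.2.

*Concavity ($\tau=1/7$).* Along a unilateral deviation, $x\le7a$ and $F'=U/7$. Differentiating (B.5) gives

$$
\frac72\,u''=\frac{U'-FV'}{F}-\frac{U^2}{7F^2}<0.
$$

First-order conditions are therefore sufficient. Best responses are unique even against mixed strategies, so every equilibrium is pure.

*Symmetry ($\tau=0$).* If $a_i>a_j$ in equilibrium, then $a_i>0$ and $a_j<1$. Optimality requires $\Phi(a_i,a,K)\ge0\ge\Phi(a_j,a,K)$, which contradicts $\partial_x\Phi<0$.

*Unique root ($\tau=1$).* The function $\Phi(a,a,a^2/4)$ is strictly decreasing on $[0,1]$. At $a=0.5$ it is positive, because $U=0.13813$, $F=0.13189$, and $V=0.28578/0.5339+0.208/0.46<1$. At $a=0.6$ it is negative, because $U<0$. Its only zero, $a^{NE}\in(0.5,0.6)$, is thus the unique Nash equilibrium.

*Coordination.* By (B.4) and Jensen's inequality, mean operating-owner utility is at most

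$$
2\log(1.1-0.99p)-0.8\log p,
$$

with equality at symmetric profiles. This bound and $\Pi$ both fall strictly with $p$. At fixed $a$, the price $p=n/\Delta$ rises strictly with $K$, so any profile minimizing $p$ is symmetric. It therefore suffices to minimize $p$ along $K=a^2/4$. There,

$$
\frac{\mathrm d}{\mathrm da}\,\frac1p=\frac{0.00003\,P(a)}{n^2},\qquad P(a)=249-800a-4340a^2-5720a^3.
$$

The cubic is strictly decreasing, with $P(0)>0>P(0.2)$. So $p$ has a unique minimizer $a^{CO}\in(0,0.2)$ and increases beyond it. Since $a^{NE}\ne a^{CO}$ and both profiles are symmetric, every operating owner strictly prefers $a^{CO}$.

*Compensation.* Equation (B.2) gives $(1-K)p=0.8+0.05I$, so

$$
0.8<p^{CO}<p^{NE}<p(0.6)=0.512/0.57829<0.9.
$$

At $a^{CO}$, let the operating owners pay the outside owners $T=0.99(p^{NE}-p^{CO})$ at date 1, in equal shares. Their endowment covers this, since $T<0.1$. All owners have the same homothetic preferences, so aggregate spending and prices do not change. Each owner now has the same lifetime wealth as at Nash and faces a lower price, gaining $0.8\log(p^{NE}/p^{CO})>0$.

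Up to a constant, worker utility is $(\log I-I/8)+(p/800-0.05\log p)$. For $I,p\in(0,1)$, this rises with $I$ and falls with $p$. The right side of (B.3) exceeds $0.128$ at $a^{CO}$ and is below $0.089$ at $a^{NE}$, and $d$ is smaller at $a^{CO}$. Hence $I^{CO}>I^{NE}$, and workers also gain.

*Digits.* This step serves only to confirm the stated decimals. On symmetric profiles,

$$
\begin{aligned}
n\Delta\Phi={}&0.0434194746+0.19393979094a+0.006181767a^2-0.8251865304a^3\\
&-0.7201852632a^4+0.17909676a^5+0.16432416a^6.
\end{aligned}
$$

This is about $3.1\times10^{-10}$ at $0.5027804115$ and $-3.9\times10^{-10}$ at $0.5027804125$. Likewise, $P$ is about $7.0\times10^{-7}$ at $0.1547773705$ and $-1.9\times10^{-6}$ at $0.1547773715$. ∎

**More firms.** Suppose there are $N\ge7$ firms, each with sales $Y/N$, installation $a_i^2/(4N)$, and owners of mass $1/N$. Lemma B.1, $F$, and $V$ are unchanged. In (B.5), $N$ replaces $7$, so $U$ gains the term $(N-7)F_x$. Because $F_x$ is nonincreasing in each of $x$, $a$, and $K$, Lemma B.2 still holds, and it now applies to deviations with $\tau=1/N$. On symmetric profiles, $F_x$ is positive at $0.5$ and negative at $0.6$, so the equilibrium stays between these values. Proposition B.1 therefore holds for every $N\ge7$, with $a^{NE}\in(0.5,0.6)$ in place of its stated digits.
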